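# Structural stability of maps and semiflows on Banach spaces

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let Λ be a compact isolated invariant set of a C¹ map, or of an eventually C¹ semiflow, on an arbitrary Banach space. We prove that Λ is structurally stable whenever the operator of the Palmer–Latushkin–Tomilov Dichotomy Theorem is onto along every trajectory (modulo the flow direction, for semiflows). In particular, Axiom A and strong transversality imply structural stability for attractors of parabolic and delay equations. This extends the Robbin–Robinson theorem to infinite dimensions. For maps, surjectivity is also necessary for structural stability with a linear estimate. For attractors, it is equivalent to Lipschitz shadowing. The method also proves Tikhomirov's structural stability conjecture for Hilbert space diffeomorphisms with Lipschitz derivative.

## 1. Introduction

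Palmer's Dichotomy Theorem [Pa] encodes the linearization along a trajectory in the operator $G=-d/dt+A(t)$. Latushkin and Tomilov [LT] extended it to evolution equations in Banach spaces by passing to a difference operator $D$; see also [LPS]. In their description, the cokernel of $G$ measures the failure of the stable and unstable subspaces to be transversal. The main dynamical reason to study transversality is structural stability. We show that surjectivity of $D$ alone implies it.

### Previous results

On compact manifolds, Axiom A and strong transversality imply structural stability, by Robbin [Rb] and Robinson [R1, R2]. Berger and Kocsard [BK] extended this to inverse limits of noninvertible maps. For diffeomorphisms, stability with a linear estimate ("absolute stability") was characterized by Franks, Guckenheimer and Mañé [Fr, Gu, M1]. Lipschitz shadowing is equivalent to structural stability, both for diffeomorphisms and for flows [PT, PPT].

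For compact invariant sets in infinite dimensions, the structural stability theorems I know cover two situations:

- Morse–Smale systems [HMO, Ol];
- single hyperbolic sets and Anosov-type systems [LW, Q].

Neither covers an attractor containing chaotic hyperbolic pieces of different indices and the orbits connecting them. Arrieta, Carvalho and Takaessu [ACT] proved, for Morse–Smale semigroups on Hilbert space, Lipschitz shadowing on the attractor and Hölder shadowing near it.

Without compactness, Tikhomirov [T1] conjectured that generalized hyperbolic diffeomorphisms of Banach spaces are structurally stable. He obtained semiconjugacies in general, and conjugacies for special splittings and for a product example [T1, T2]. Noninvertible maps and semiflows are left open there.

### Setting

Let $X$ be any real Banach space and $\Lambda\subset X$ a nonempty compact set. We treat two cases together.

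- **Maps.** The time set is $\mathbb T=\mathbb Z$, and $S(n,\cdot)=f^n$, where $f$ is $C^1$ near $\Lambda$.
- **Semiflows.** The time set is $\mathbb T=\mathbb R$, and $S$ is a continuous, possibly local, semiflow that is jointly $C^1$ near $(\frac14,\infty)\times\Lambda$.

The number $\frac14$ only fixes the time scale. The second case includes semilinear parabolic equations [He, §3.4] and retarded equations with bounded delay [HV], with $C^1$ nonlinearities.

A *trajectory* is a map $x:\mathbb T\to X$ with $x(t+s)=S(s,x(t))$ for all $t$ and all $s\ge0$. We assume that $\Lambda$ is a union of trajectories and is *isolated*: every trajectory contained in some fixed neighborhood of $\Lambda$ lies in $\Lambda$. Compact global attractors are examples.

Let $\Omega$ be the space of trajectories in $\Lambda$, with locally uniform convergence. It is compact and metrizable, and carries the shifts $\sigma_tx=x(\cdot+t)$. Let $U_x(t,s)$ be the derivative of $S(t-s,\cdot)$ at $x(s)$. For bounded sequences $v_n\in X$ and $c_n\in\mathbb R$, put

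$$\big(D_x(v,c)\big)_n=v_{n+1}-U_x(n+1,n)v_n-c_n\dot x(n+1).$$

For maps, omit $c$ and the last term. Up to a shift of index, $D_x$ is then the difference operator of [LT], acting on bounded sequences. Our hypothesis is:

> **(T)** For every $x\in\Omega$, the operator $D_x$ maps onto $\ell^\infty(\mathbb Z;X)$.

For a differential equation, the sampling argument of [LT, §6] identifies (T) with the solvability of $G_xv+\tau\dot x=w$ in bounded continuous functions, where $\tau$ is scalar. We assume no uniformity in $x$, no Fredholm property and no complemented kernel. The operators $U_x$ need not be compact or injective.

Let $W$ be an open neighborhood of $\Lambda$. A *perturbation* $\tilde S$ is a map $W\to X$, respectively a semiflow defined at least on $[0,3]\times W$. Consider its difference from $f$ on $W$, respectively from $S$ on $(\frac14,3)\times W$. Write $|\tilde S-S|_0$ for the supremum norm of this difference, and $|\tilde S-S|_1$ for the supremum of its Lipschitz constants on convex subsets. Both are small for $C^1$-small perturbations. Let $\tilde\Omega$ be the space of **all** trajectories of $\tilde S$ in $W$.

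**Definition.** $\Lambda$ is *absolutely structurally stable* if there is $C$ with the following property. For every sufficiently small $W$ there is $\varepsilon>0$ such that, whenever $\delta=|\tilde S-S|_0\le\varepsilon$ and $|\tilde S-S|_1\le\varepsilon$, there is a homeomorphism $H:\Omega\to\tilde\Omega$ with

$$H(\sigma_tx)=\sigma_{\theta_x(t)}H(x),\qquad |H(x)(\theta_x(t))-x(t)|\le C\delta .$$

For maps, $\theta_x(t)=t$. For semiflows, $\theta_x$ is a $C^1$ time change depending continuously on $x$, with $\theta_x(0)=0$ and $|\theta_x'-1|\le C\delta$.

If both systems have backward uniqueness on their invariant sets, evaluation at $t=0$ turns $H$ into a conjugacy, respectively an orbit equivalence, between those sets.

**Definition.** $\Lambda$ has *Lipschitz shadowing* if there are $C,\delta_0>0$ and a neighborhood $W_0$ with the following property. For every sequence $(y_n)_{n\in\mathbb Z}$ in $W_0$ with $|y_{n+1}-S(1,y_n)|\le\delta\le\delta_0$, there are $x\in\Omega$ and $t_n\in\mathbb T$ such that

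$$|y_n-x(t_n)|\le C\delta,\qquad |t_{n+1}-t_n-1|\le C\delta .$$

### Results

**Theorem A.** *For maps and for semiflows, (T) implies absolute structural stability and Lipschitz shadowing.*

Call $x\in\Omega$ *hyperbolic* if there are splittings $X=E^s_n\oplus E^c_n\oplus E^u_n$, with projections bounded in $n$ and intertwined by $U_x(n+1,n)$, such that:

- $U_x$ contracts $E^s$ exponentially;
- $U_x$ is invertible between the spaces $E^u_n$, with exponentially contracting inverses;
- $E^c_n=0$ for maps and for equilibria, and otherwise $E^c_n=\mathbb R\dot x(n)$ with $\inf|\dot x|>0$.

The *limit set* is the closure of the union of all $\alpha$- and $\omega$-limit sets of the shift on $\Omega$. Under Axiom A it consists of hyperbolic trajectories.

Let $E^\pm(x)$ be the set of values $v_0$ of bounded solutions of $v_{n+1}=U_x(n+1,n)v_n$ on $\mathbb Z_\pm$. *Strong transversality* means that $E^+(x)+E^-(x)=X$ for all $x\in\Omega$. These spaces contain the tangent spaces of the stable and unstable manifolds, so the usual geometric condition implies this one.

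**Theorem B.** *If the limit set consists of hyperbolic trajectories and strong transversality holds, then (T) holds. Hence $\Lambda$ is absolutely structurally stable and has Lipschitz shadowing.*

**Theorem C (converses).**

1. *For maps, absolute structural stability implies (T).*
2. *For maps and semiflows, if $\Lambda$ is Lyapunov stable (for example, an attractor), then Lipschitz shadowing implies (T), and hence structural stability.*
3. *For maps with $Df(a)$ compact for all $a\in\Lambda$, (T) implies the hypotheses of Theorem B.*

Section 6 gives three complements:

- a parabolic attractor satisfying (T) has the same dynamics as its Galerkin approximations;
- there is a structurally stable compact set of infinite dimension and infinite entropy;
- Tikhomirov's conjecture holds in Hilbert space when $Df$ is Lipschitz.

I do not prove that structural stability without the linear estimate implies (T), which would be the analogue of Mañé's theorem [M2]. Nor do I prove Tikhomirov's conjecture in full.

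**Method.** Under (T), the trajectories form a submanifold of the space of bounded paths. We construct a Lipschitz field of transversal subspaces, equivariant under all changes of time, and slide along it to the perturbed trajectories. No spectral decomposition or invariant foliation is needed.

The uniform metric on trajectories is due to Robbin, and smoothing the derivative data to Robinson; see [BK]. Transverse fields go back to Whitehead [Wh]. Partitions of unity are used to solve cohomological equations in [T2]. Parts 1 and 2 of Theorem C build on the ideas of [Fr, Gu, PT].

## 2. Linear theory

Put $Y=X$ and $\varphi=f$ for maps. Put $Y=X\times\mathbb R$ and $\varphi(a,c)=S(1+c,a)$ for semiflows. Products carry the maximum norm, and balls are closed. We identify $a\in X$ with $(a,0)\in Y$ and let $\pi:Y\to X$ be the projection. For sequences in $Y$ define

$$\Delta(z)_n=\pi z_{n+1}-\varphi(z_n),\qquad (D_z\zeta)_n=\pi\zeta_{n+1}-D\varphi(z_n)\zeta_n .$$

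For $z_n=x(n)$ this is the operator $D_x$ above. Compactness of $\Lambda$ gives two facts.

**(a)** $\sup\{\|D\varphi(z)-D\varphi(a)\|:a\in\Lambda,\ |z-a|\le r\}\to0$ as $r\to0$.

**(b)** If $\Delta(z)=0$ and all $z_n=(a_n,c_n)$ are sufficiently close to $\Lambda$, then $a_n=x(t_n)$ for some $x\in\Omega$, with $t_{n+1}-t_n=1+c_n$. Indeed, the $a_n$ lie on a trajectory that stays near $\Lambda$, and $\Lambda$ is isolated.

Call a bounded operator $L$ *$\kappa$-onto* if every $w$ has a preimage of norm at most $\kappa\|w\|$. Successive approximation gives the following standard facts.

- If every $w$ admits $v$ with $\|v\|\le\kappa\|w\|$ and $\|Lv-w\|\le\frac12\|w\|$, then $L$ is $2\kappa$-onto. In particular, surjectivity survives small perturbations, with uniform constants.
- *(Graves' theorem.)* If $L$ is $\kappa$-onto, $\operatorname{Lip}(F-L)\le1/(2\kappa)$ on $B(p,r)$, and $2\kappa\|F(p)\|\le r$, then $F$ has a zero within $2\kappa\|F(p)\|$ of $p$.

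**Lemma 1 (patching).** *Let $D\varphi(z_n)$ be bounded and let $N\ge8\kappa$ be an integer. Suppose that for every $\|w\|\le1$ and $k\in\mathbb Z$ there is $\zeta^k$ with $\|\zeta^k\|\le\kappa$ and $|(D_z\zeta^k-w)_n|\le\frac14$ for $|n-kN|\le N$. Then $D_z$ is $2\kappa$-onto.*

*Proof.* The functions $\chi_k(n)=\max(0,1-|n-kN|/N)$ sum to 1. For $\zeta=\sum_k\chi_k\zeta^k$ we have $\|\zeta\|\le\kappa$ and

$$(D_z\zeta)_n=\sum_k\chi_k(n)(D_z\zeta^k)_n+\sum_k\big(\chi_k(n+1)-\chi_k(n)\big)\pi\zeta^k_{n+1}.$$

Hence $\|D_z\zeta-w\|\le\frac14+2\kappa/N\le\frac12$. ∎

A surjection between Banach spaces need not have a bounded linear right inverse. The next two lemmas show that isolation and compactness of $\Lambda$ provide one. Write $we_m$ for the sequence equal to $w$ at $m$ and zero elsewhere.

**Lemma 2.** *If $x\in\Omega$ and $D_x$ is onto, there are $j_n\in\mathcal L(X,Y)$ with $\sum_n\|j_n\|<\infty$ and $D_x\big((j_nw)_n\big)=we_0$ for all $w\in X$.*

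*Proof.* Let $D=D_x$ be $\kappa$-onto. Choose $r>0$ so that on the ball $B(x,2r)\subset\ell^\infty(\mathbb Z;Y)$ we have $\operatorname{Lip}(\Delta-D)\le1/(16\kappa)$ and (b) applies.

Let $\zeta\in\ker D$ with $\|\zeta\|\le1$. Then $\|\Delta(x+r\zeta)\|\le r/(16\kappa)$, so $\Delta$ has a zero within $r/8$ of $x+r\zeta$. By (b), each $\pi\zeta_n$ is within $\frac18$ of the compact set $(\Lambda-\Lambda)/r$. Take a finite $\frac18$-net of this set, and norming functionals $\xi_1,\dots,\xi_m$ for its points. Then

$$|\pi\zeta_n|\le\max_i|\xi_i(\pi\zeta_n)|+\tfrac12 .$$

Define $Z$ from $Y$ to a Euclidean space by $Z(v,c)=(\xi_1(v),\dots,\xi_m(v),c)$, and let it act termwise on sequences. We have shown that $\|\zeta\|\le2\|Z\zeta\|$ on $\ker D$. Subtracting from an arbitrary $\zeta$ a controlled preimage of $D\zeta$ gives

$$\|\zeta\|\le C\big(\|D\zeta\|+\|Z\zeta\|\big).\tag{1}$$

Put $\|\zeta\|_\gamma=\sup_ne^{\gamma|n|}|\zeta_n|$. Conjugation by this weight changes $D$ by $O(\gamma)$ and does not change $Z$. Fix $\gamma>0$ so small that (1) holds in the norms $\|\cdot\|_\gamma$, with a new constant, and $D$ is onto for the norms $\|\cdot\|_{2\gamma}$.

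Let $\mathcal H$ consist of the sequences with $\|\zeta\|_\gamma<\infty$ and

$$[\zeta]^2:=\sum_ne^{2\gamma|n|}|Z\zeta_n|^2<\infty .$$

On $\mathcal N=\mathcal H\cap\ker D$, the seminorm $[\cdot]$ dominates $\|\cdot\|_\gamma$ by (1). It therefore makes $\mathcal N$ a Hilbert space.

By surjectivity for the weight $2\gamma$, the equation $D\zeta=we_0$ has a solution in $\mathcal H$ with $[\zeta]\le C|w|$. Subtract its orthogonal projection onto $\mathcal N$. The result is the unique solution in $\mathcal H$ orthogonal to $\mathcal N$, so it is linear in $w$. It still satisfies $[\zeta]\le C|w|$, and (1) gives $\|\zeta\|_\gamma\le C'|w|$. ∎

**Lemma 3.** *Let $\Sigma\subset\Omega$ be closed and shift invariant, with $D_x$ onto for all $x\in\Sigma$. Then there are right inverses $J_x$ of $D_x$, $x\in\Sigma$, given by operator matrices whose entries are norm continuous in $x$ and satisfy, for some $C,\gamma>0$,*

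$$\|J_x(n,m)\|\le Ce^{-\gamma|n-m|},\qquad J_{\sigma_1x}(n,m)=J_x(n+1,m+1).$$

*Proof.* For each $x\in\Sigma$, truncate the sequence of Lemma 2 to a finitely supported $j$ with

$$\sum_n\|(D_xj)_n-\delta_{n0}I\|<\tfrac12 .$$

This inequality is open in $x$ and convex in $j$. A finite partition of unity on $\Sigma$ gives a continuous choice $j(x)$ that satisfies it and is supported in a fixed finite interval.

Put $\tilde J_x(n,m)=j_{n-m}(\sigma_mx)$ and $K_x=I-D_x\tilde J_x$. The matrices $K_x$ have a fixed finite bandwidth. So for small $\gamma>0$,

$$\sup_{x,m}\sum_ne^{\gamma|n-m|}\|K_x(n,m)\|\le\tfrac34 .$$

The left side is a submultiplicative norm. Because of the exponential weight, it also controls the operator norm on $\ell^\infty$. Hence $J_x=\tilde J_x\sum_{k\ge0}K_x^k$ has all the stated properties. ∎

**Lemma 4.** *(T) implies Lipschitz shadowing.*

*Proof.* By Lemma 3, all $D_x$ are $\kappa$-onto for a single $\kappa$. Fix $N\ge8\kappa$.

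If $W_0$ and $\delta_0$ are small, every block of $2N+1$ terms of a pseudo-orbit $y$ is as close as we wish to the corresponding block of some $x\in\Omega$. Otherwise, shift the offending blocks to the origin, shrink $W_0$ to $\Lambda$ and $\delta_0$ to 0, and take a termwise convergent subsequence. Its limit belongs to $\Omega$, a contradiction.

By (a) and Lemma 1, $D_y$ is $2\kappa$-onto. By (a) and Graves' theorem, $\Delta$ has a zero within $4\kappa\delta$ of $y$. Now apply (b). ∎

## 3. Sliding along a transverse field

**Lemma 5.** *Let $M_0,M_1$ be subsets of a Banach space $E$. Let $C_0\ge1$ and $\ell,r,d>0$ satisfy $C_0\ell r\le\frac1{12}$ and $3C_0d\le r$. Assume the following.*

1. *Projections $Q(p)$ are defined on the union of the balls $B(p_0,r)$, $p_0\in M_0$. They are $\ell$-Lipschitz in $p$ on each such ball, and $\|I-Q(p)\|\le C_0$.*
2. *For each $p\in M_0$ there are maps $\Phi_0,\Phi_1:B(p,r)\to Q(p)E$ with*
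$$\Phi_i^{-1}(0)=M_i\cap B(p,r),\qquad \operatorname{Lip}(\Phi_i-Q(p))\le\tfrac14,\qquad\|\Phi_1(p)\|\le d .$$
3. *Every point of $M_1$ is within $d$ of a point of $M_0$.*

*Then for each $p\in M_0$ the set $M_1\cap B(p,r)\cap(p+Q(p)E)$ consists of one point $h(p)$. Moreover, $\|h(p)-p\|\le2d$, and $h:M_0\to M_1$ is a bijection.*

*Proof.* The map

$$w\mapsto Q(p)w-\Phi_1(p+w)\tag{2}$$

is a $\frac14$-contraction of $B(0,r)$ into itself. A point $w$ is fixed exactly when $w\in Q(p)E$ and $\Phi_1(p+w)=0$. This defines $h$ and gives the estimate.

Fix $q\in M_1$, and $p_0\in M_0$ with $\|q-p_0\|\le d$. Put $P=I-Q$ and $P_0=P(p_0)$. Using the map $\Phi_0$ attached to $p_0$, define on $B(p_0,r)$

$$\Psi(p)=\Phi_0(p)+P_0P(p)(p-q).\tag{3}$$

Then

$$\Psi(p)-p=\big(\Phi_0(p)-Q(p_0)p\big)+P_0\big(P(p)-P_0\big)(p-q)-P_0q .$$

Thus $\operatorname{Lip}(\Psi-I)\le\frac14+3C_0\ell r\le\frac12$. Also $\|\Psi(p_0)\|\le C_0d$. So $\Psi$ has exactly one zero $p$ in the ball, and $\|p-p_0\|\le2C_0d$.

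The two terms of (3) lie in complementary subspaces. Moreover, $P_0$ is injective on $P(p)E$, because $\|P(p)-P_0\|<1$. Hence $\Psi(p)=0$ if and only if $p\in M_0$ and $q-p\in Q(p)E$.

Our zero satisfies $\|q-p\|\le3C_0d\le r$, so $h(p)=q$. Conversely, any $p'$ with $h(p')=q$ is within $3d$ of $p_0$ and is a zero of $\Psi$. So $p'=p$. ∎

## 4. Proof of Theorem A

Assume (T), and take $J_x$ from Lemma 3 with $\Sigma=\Omega$. By Lemma 4, only stability remains to be proved. Take $W$ bounded and contained in $W_0$.

### Step 1. The path space

Let $E=C_b(\mathbb T;Y)$ with the supremum norm.

For maps, put $M_0=\Omega$ and $M_1=\tilde\Omega$, and let $\Gamma$ be the group of integer shifts.

For semiflows, write points of $E$ as $p=(y,b)$, and think of $e^b$ as the speed of a clock. Let $\Gamma$ be the group of increasing $C^1$ diffeomorphisms $\rho$ of $\mathbb R$ with $\log\rho'$ bounded. It acts on $E$ by affine isometries,

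$$\rho^*(y,b)=(y\circ\rho,\ b\circ\rho+\log\rho'),$$

with linear parts $\omega\mapsto\omega\circ\rho$. Identify a trajectory $x$ with $(x,0)$, and put

$$M_0=\{\rho^*x:x\in\Omega,\ \rho\in\Gamma\},\qquad M_1=\{\rho^*y:y\in\tilde\Omega,\ \rho\in\Gamma\}.$$

**Every point of $M_1$ is within $C\delta$ of $M_0$.** For maps this is Lemma 4. For semiflows it suffices to consider $y\in\tilde\Omega$. Apply Lemma 4 to $(y(n))$, obtaining $x$ and $t_n$, and put $c_n=t_{n+1}-t_n-1$.

Fix a continuous function $\psi$ on $\mathbb R$, supported in $[0,1]$, with integral 1. Define $\rho$ by $\rho(0)=t_0$ and $\rho'=1+\sum_nc_n\psi(\cdot-n)$. Then $\rho(n)=t_n$ and $\log\rho'=O(\delta)$. For $t\in[n+1,n+2]$,

$$y(t)-x(\rho(t))=\tilde S(t-n,y(n))-S(\rho(t)-t_n,x(t_n))=O(\delta).$$

This proves the claim.

### Step 2. Local equations

We define maps $F_0,F_1$ on the balls $B(x,r)\subset E$, $x\in\Omega$, with values in $C_b(\mathbb T;X)$. We also define a linearization $L_x$ and a right inverse $R_x$ of $L_x$. We always take $r\le\frac14$ so small that the closed $r$-neighborhood of $\Lambda$ lies in $W$ and in an isolating neighborhood. Write $S_0=S$ and $S_1=\tilde S$.

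For maps, set $F_i(y)_n=y_{n+1}-S_i(1,y_n)$, $L_x=D_x$ and $R_x=J_x$.

For semiflows, let $\chi$ be the trapezoid function equal to 1 on $[1,\frac32]$ and to 0 outside $(\frac12,2)$. Its integer translates sum to 1. Set

$$F_i(y,b)(t)=y(t)-\sum_n\chi(t-n)\,S_i\Big(\int_n^te^{b},\ y(n)\Big),$$

$$L_x(v,\tau)(t)=v(t)-\sum_n\chi(t-n)\Big[U_x(t,n)v(n)+\dot x(t)\int_n^t\tau\Big].$$

All time arguments of $S_i$ lie in a fixed compact subinterval of $(\frac14,3)$.

If $F_i(y,b)=0$, evaluation at integers gives $y(n+1)=S_i(\int_n^{n+1}e^b,y(n))$. By the semigroup law, the values of $S_i$ in the sum then coincide. So $y$ is a trajectory run at speed $e^b$. The converse is clear. In both cases, therefore,

$$F_i^{-1}(0)=M_i\cap B(x,r).\tag{4}$$

The mean value theorem, applied for each $t$, and compactness of $\Lambda$ give

$$\operatorname{Lip}(F_i-L_x)\le o(1)+3|\tilde S-S|_1,\qquad \|F_1(x)\|\le\delta,\tag{5}$$

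where $o(1)\to0$ as $r\to0$, uniformly in $x$.

To define $R_xw=(v,\tau)$ for semiflows, let $(u,c)=J_x\big((w(n+1))_n\big)$ and put

$$\tau=\sum_nc_n\psi(\cdot-n),\qquad v(t)=w(t)+\sum_n\chi(t-n)\Big[U_x(t,n)u_n+\dot x(t)\int_n^t\tau\Big].$$

Then $v(n+1)=w(n+1)+U_x(n+1,n)u_n+c_n\dot x(n+1)=u_{n+1}$. Hence $L_xR_xw=w$.

The families $L_x$ and $R_x$ are uniformly bounded and equivariant under integer shifts. They are also *locally continuous*, in the following sense: if $x_j\to x$ in $\Omega$ and $w_j\to w$ boundedly and locally uniformly, then the images converge boundedly and locally uniformly. This follows from the formulas and Lemma 3. The maps $w\mapsto F_1(x+w)$ are locally continuous as well.

### Step 3. Equivariant projections onto $\ker L_x$

We construct projections $\Pi_x$ of $E$ onto $\ker L_x$ of the form

$$(\Pi_x\omega)(t)=(0,\tau(t))+\int_{\mathbb T}k(s,\sigma_tx)\,\omega(t+s)\,ds,\qquad k\in L^1\big(\mathbb T;C(\Omega;\mathcal L(Y))\big),\tag{6}$$

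where $\omega=(v,\tau)$.

For maps, the first term is absent and the integral is a sum. Then $\Pi_x=I-J_xD_x$ has this form by Lemma 3.

For semiflows, we first claim that $\ker L_x$ consists of the pairs satisfying

$$v(t)=U_x(t,s)v(s)+\dot x(t)\int_s^t\tau\qquad\text{whenever }t-s\ge\tfrac12 .\tag{7}$$

Indeed, let $L_x(v,\tau)=0$. Evaluation at integers gives (7) for $(t,s)=(n+1,n)$. By the cocycle identity and $U_x(t,s)\dot x(s)=\dot x(t)$, the bracket in the definition of $L_x$ is the same for all integers $n\le t-\frac12$. It therefore equals $v(t)$. Taking $n\le s-\frac12$ yields (7). The converse is immediate.

The description (7) is equivariant under all real shifts. Consequently,

$$\Pi^0_x=I-R_xL_x\qquad\text{and}\qquad\Pi^a_x=\sigma_{-a}\Pi^0_{\sigma_ax}\sigma_a\quad(a\in\mathbb R)$$

are all projections onto $\ker L_x$. The function $(\Pi^a_x\omega)(t)$ is bounded, continuous in $(a,t)$, and 1-periodic in $a$. Define

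$$(\Pi_x\omega)(t)=\int_0^1(\Pi^a_x\omega)(t)\,da .$$

The average satisfies (7), and it equals $\omega$ when $\omega\in\ker L_x$. So $\Pi_x$ is a projection onto $\ker L_x$. By periodicity in $a$, it is equivariant under all real shifts.

It remains to check (6), and by equivariance we may take $t=0$. Put $\zeta_n=(v(n),\int_n^{n+1}\tau)$, so that $(L_x\omega)(n+1)=(D_x\zeta)_n$. With $(u,c)=J_xD_x\zeta$, the pair $\Pi_x^0\omega=(\tilde v,\tilde\tau)$ satisfies

$$\tilde\tau=\tau-\sum_nc_n\psi(\cdot-n),\qquad \tilde v(s)=U_x(s,0)(v(0)-u_0)+\dot x(s)\int_0^s\tilde\tau\quad(1\le s\le2).$$

Thus, for $s\in[1,2]$,

$$(\Pi^0_x\omega)(s)=\Big(\dot x(s)\int_0^s\tau,\ \tau(s)\Big)+\sum_nk_n(s,x)\zeta_n ,$$

where the $k_n:[1,2]\times\Omega\to\mathcal L(Y)$ are continuous and $\sum_n\sup\|k_n\|<\infty$. Averaging over $a=-s\in[-2,-1]$ gives

$$(\Pi_x\omega)(0)=\Big(\dot x(0)\int_1^2\!\Big(\int_{-s}^0\tau\Big)ds,\ \tau(0)\Big)+\sum_n\int_1^2k_n(s,\sigma_{-s}x)\Big(v(n-s),\int_{n-s}^{n+1-s}\tau\Big)ds .$$

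Apart from $(0,\tau(0))$, each term integrates $\omega$ against a compactly supported, piecewise continuous kernel with values in $C(\Omega;\mathcal L(Y))$. The $n$th kernel has $L^1$ norm at most $2\sup\|k_n\|$. This proves (6).

### Step 4. A Lipschitz, Γ-equivariant approximation

Let $K\ge1$ bound the norms of all $L_x$, $R_x$ and $\Pi_x$. Let $\eta>0$ be small, depending only on $K$.

Consider the functions on $\Omega$ of the form

$$x\mapsto\int_{\mathbb T}\alpha(s)\beta(x(s))\,ds,\tag{8}$$

where $\alpha:\mathbb R\to\mathbb R$ is Lipschitz with compact support and $\beta:X\to\mathbb R$ is bounded and Lipschitz. They separate points. By the Stone–Weierstrass theorem, the kernel $k$ in (6) is within $\eta$, in $L^1$ norm, of a finite sum

$$\sum_i\alpha_i(s)\,m_i(x)\,B_i .$$

Here each $\alpha_i$ is Lipschitz with compact support, each $m_i$ is a polynomial in functions of type (8), and $B_i\in\mathcal L(Y)$.

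For $p=(y,b)\in E$, define convolution with respect to the clock of $p$:

$$(A_\alpha(p)w)(t)=\int\alpha\Big(\int_t^se^b\Big)\,w(s)\,e^{b(s)}\,ds .$$

For maps this means $\sum_s\alpha(s-t)w(s)$. A change of variables gives

$$A_\alpha(\rho^*p)(w\circ\rho)=(A_\alpha(p)w)\circ\rho .$$

For $\|b\|,\|b'\|\le1$, the two kernels vanish outside a fixed strip $|s-t|\le C$ and differ there by at most $C\|b-b'\|$. So $A_\alpha(p)$ is bounded and Lipschitz in $p$, in operator norm, on $\{\|b\|\le1\}$.

In $m_i$, replace each function (8) by $A_\alpha(p)(\beta\circ y)$. This gives a scalar function $m_i[p]\in C_b(\mathbb T)$, with $m_i[x](t)=m_i(\sigma_tx)$ for $x\in\Omega$. Define

$$\tilde P(p)\omega=(0,\tau)+\sum_im_i[p]\;B_i\,A_{\alpha_i}(p)\omega .$$

This family is $\Gamma$-equivariant on $E$ and Lipschitz on $\{\|b\|\le1\}$. It satisfies $\|\tilde P(x)-\Pi_x\|\le\eta$ on $\Omega$. For small $r$, we therefore have $\|\tilde P(p)-\Pi_x\|\le2\eta$ on $B(x,r)$.

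By equivariance, $\tilde P^2-\tilde P=O(\eta)$ on all $r$-balls centered on $M_0$. On these balls define, by the binomial series,

$$P=\tfrac12I+\big(\tilde P-\tfrac12I\big)\big(I+4(\tilde P^2-\tilde P)\big)^{-1/2},\qquad Q=I-P .$$

Since $(2\tilde P-I)^2=I+4(\tilde P^2-\tilde P)$, we have $(2P-I)^2=I$. So $P$ is a projection. It is equivariant, and it is Lipschitz on each ball with a common constant $\ell$. Also,

$$\|P(p)-\Pi_x\|\le K_1\eta\qquad(p\in B(x,r)),\tag{9}$$

where $K_1$ depends only on $K$. We may take $C_0=K+2$ as a bound for $P$ and $Q$.

The family $\tilde P(x)$, $x\in\Omega$, is locally continuous. So is $Q(x)$, since it is a uniform limit of polynomials in $\tilde P(x)$.

### Step 5. The homeomorphism

At $x\in\Omega$ put $\Phi_i=Q(x)R_xF_i$.

Suppose $Q(x)R_xw=0$. Since $L_x\Pi_x=0$,

$$w=L_xR_xw=L_xP(x)R_xw=L_x(P(x)-\Pi_x)R_xw .$$

By (9), this forces $w=0$ when $K^2K_1\eta<1$. So $\Phi_i$ has the zero set (4).

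Next, $(I-\Pi_x)(I-R_xL_x)=0$, and hence

$$\Phi_i-Q(x)=Q(x)R_x(F_i-L_x)+(P(x)-\Pi_x)(I-R_xL_x).$$

Choose the constants in the following order.

1. Fix $\eta$ so that the requirements above hold and the last term has norm at most $\frac18$. This fixes $\ell$.
2. Choose $r$ so that $C_0\ell r\le\frac1{12}$ and the term $o(1)$ in (5) is at most $1/(16C_0K)$.
3. Choose $\varepsilon$ so small that $3C_0K\varepsilon\le\frac1{16}$ and $3C_0d\le r$. Here $d=C\delta$ bounds both $\|\Phi_1(x)\|$ and the distance in Step 1.

Transport the maps $\Phi_i$ to the other points of $M_0$ by $\Gamma$. All hypotheses of Lemma 5 now hold. We obtain a bijection $h:M_0\to M_1$ with $\|h(p)-p\|\le2C\delta$. Its characterization in Lemma 5 shows that it commutes with $\Gamma$.

For $x\in\Omega$, the path $h(x)-x$ is the limit of the iterates of (2) starting at 0, uniformly in $x$. By local continuity, each iterate depends continuously on $x$ for locally uniform convergence. Hence so does $h(x)$.

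For maps, take $H=h$. For semiflows, write uniquely

$$h(x)=\theta_x^*H(x),\qquad H(x)\in\tilde\Omega,\quad\theta_x\in\Gamma,\quad\theta_x(0)=0 .$$

Both $\theta_x$ and $H(x)$ depend continuously on $x$. The sets $\Omega$ and $\tilde\Omega$ are the quotients of $M_0$ and $M_1$ by the subgroup $\{\rho:\rho(0)=0\}$, and $H$ is the map induced by $h$. So $H$ is bijective.

Equivariance under translations gives $H(\sigma_tx)=\sigma_{\theta_x(t)}H(x)$. The bound on $h(x)-x$ gives the required estimates. Finally, a continuous bijection from the compact space $\Omega$ onto a Hausdorff space is a homeomorphism. ∎

## 5. Proofs of Theorems B and C

### Proof of Theorem B

If $x$ is hyperbolic, then $D_x$ is onto. Indeed, the usual geometric series solve the equation in the stable and unstable components, and $c_n$ absorbs the central component. By Lemma 3, the operators $D_x$ over the limit set $\Sigma$ are $\kappa$-onto for a single $\kappa$.

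Now let $x\in\Omega$ be arbitrary. Then $\sigma_nx\to\Sigma$ as $|n|\to\infty$. So the hypothesis of Lemma 1 holds for all $k$ outside a finite set that does not depend on $w$. Take $\zeta^k=0$ on that set. The proof of Lemma 1 gives $n_0$ such that every $\|w\|\le1$ admits $\zeta$ with

$$\|\zeta\|\le\kappa,\qquad |(D_x\zeta-w)_n|\le\tfrac12\quad\text{for }|n|\ge n_0 .\tag{10}$$

Every sequence $ae_n$ lies in the range of $D_x$. To see this, write $a=a^++a^-$ with $a^\pm\in E^\pm(\sigma_{n+1}x)$. Use the forward solution through $a^+$ at times $\ge n+1$, and minus a bounded backward solution through $a^-$ at times $\le n$.

By the open mapping theorem, sequences supported in $|n|<n_0$ have preimages with a uniform bound. We can therefore remove the error in (10) for $|n|<n_0$, at the cost of enlarging $\kappa$. Successive approximation shows that $D_x$ is onto. ∎

### Proof of Theorem C(1)

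Fix $W$, $C$ and $\varepsilon$ as in the definition. Write $H_g$ for the conjugacy associated with a perturbation $g$.

**Injective trajectories.** Let $x\in\Omega$ and let $I$ be a finite interval. Let $\|w\|\le1$, and suppose that $w_n=w_m$ whenever $n,m\in I$ and $x_n=x_m$. Choose a Lipschitz map $\beta$ with $|\beta|\le1$ that equals $w_n$ near $x_n$ for each $n\in I$. For $g=f+\delta\beta$, the sequence $\zeta=(H_g(x)-x)/\delta$ satisfies

$$\|\zeta\|\le C,\qquad D_x\zeta=w+o(1)\ \text{ on }I\quad(\delta\to0).\tag{11}$$

If $n\mapsto x_n$ is injective, Lemma 1 shows that $D_x$ is onto.

**Periodic trajectories.** Let $x$ have minimal period $m$, and put $B=U_x(m,0)$. The sequence $\zeta$ in (11) is $m$-periodic. So $D_x$ is onto on $m$-periodic sequences, and consequently $I-B$ is onto.

Let $\mathcal A$ be the set of approximate eigenvalues of modulus 1 of the complexification of $B$. If $\mathcal A$ is empty, then $B-\lambda$ is bounded below on the unit circle and invertible at $\lambda=1$. By connectedness it is invertible on the whole circle. Then $B$ is hyperbolic and $D_x$ is onto. So assume $\mathcal A\neq\emptyset$.

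*Claim.* For each $\lambda\in\mathcal A\setminus\{1\}$ there is $\eta>0$ with the following property. If $\mu$ is a primitive $q$th root of unity with $q|\lambda-\mu|\le\eta$, where $\mu=-1$ if $\lambda=-1$, then $D_x$ is $8C$-onto on $mq$-periodic sequences.

Suppose first that $\lambda$ is not real. Taking real parts of multiples of approximate eigenvectors gives, for arbitrarily small $\nu>0$, a real-linear map $\iota:\mathbb C\to X$ with

$$\|\iota\|=1,\qquad|B\iota(z)-\iota(\lambda z)|\le\nu|z| .$$

For small $\nu$ we have $|\iota(z)|\ge c|z|$, where $c>0$ depends only on $B$ and $\lambda$. Otherwise $\iota$ would be small on both vectors of a basis $z,\lambda z$ with $|z|=1$, contradicting $\|\iota\|=1$. For $\lambda=-1$, use $\iota:\mathbb R\to X$ instead.

Take $\nu\le\min(\eta/q,c/2)$ and define an $mq$-periodic sequence by

$$u_{km+j}=U_x(j,0)\,\iota(\mu^k),\qquad0\le j<m .$$

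Then $\|D_xu\|\le2\eta/q$. Two terms with the same $j$ and different $k$ modulo $q$ are at least $c_1/q$ apart, where $c_1>0$ does not depend on $q$ or $\eta$. This follows by applying $U_x(m,j)$ to their difference.

For small $s>0$, put $y=x+su$ and $\delta=3\eta s/q$. Then $\|\Delta(y)\|\le\delta$, and the $mq$ points of $y$ are at least $R=c_1s/q$ apart.

Let $w$ be $mq$-periodic with $\|w\|\le1$. Using radial cutoffs, construct $g_0$ and $g_1$ so that $g_i-f$ equals the constant $\Delta(y)_n+i\delta w_n$ on $B(y_n,R/4)$ and vanishes outside the balls $B(y_n,R/2)$. Then

$$|g_i-f|_0\le2\delta,\qquad|g_i-f|_1\le8\delta/R=24\eta/c_1 .$$

Choose $\eta$ so that $24\eta/c_1\le\varepsilon$ and $4C\delta\le R/4$. Both conditions are independent of $q$ and $s$.

The sequence $y$ is a trajectory of $g_0$. So $y'=H_{g_1}H_{g_0}^{-1}(y)$ is an $mq$-periodic trajectory of $g_1$ with $\|y'-y\|\le4C\delta$. Therefore $\zeta=(y'-y)/\delta$ satisfies $\|\zeta\|\le4C$ and $D_x\zeta=w+o(1)$ as $s\to0$. This proves the claim.

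Suppose $\mathcal A$ contains a root of unity $\lambda$, of order $q$. Then $I-B^q$ is onto, by the claim with $\mu=\lambda$ or by the case $q=1$ treated above. So $B-\lambda$ is onto and not injective. Such operators form an open set, so $\mathcal A$ contains an arc.

In every case, then, $\mathcal A$ contains some $\lambda$ that is not a root of unity. Dirichlet's approximation theorem and the claim show that $D_x$ is $8C$-onto on $mq$-periodic sequences for arbitrarily large $q$. Any finite block of $w$ extends to such a sequence. By Lemma 1, $D_x$ is onto.

**The remaining trajectories.** If $x$ is neither injective nor periodic, we may shift it so that it agrees with a periodic trajectory $p$ for $n\ge0$, while the points $x_n$, $n<0$, are distinct and off the cycle.

Given $w$, solve $D_p\zeta=w$ and replace $\zeta_n$ by 0 for $n<0$. The remainder $w-D_x\zeta$ is bounded by a constant times $\|w\|$ and is supported in $n<0$. After scaling, (11) applies to it on every finite interval. Lemma 1 finishes the proof. ∎

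### Proof of Theorem C(2)

Fix $x\in\Omega$, a finite interval $I$, and $w$ supported in $I$ with $\|w\|\le1$. Put $y_n=x(n)$ for $n\le\min I$, and afterwards $y_{n+1}=S(1,y_n)+\delta w_n$. By Lyapunov stability, $y$ stays in $W_0$ when $\delta$ is small.

Shadowing gives a zero $z$ of $\Delta$ with $\|y-z\|\le C\delta$. On $I$, both $y_n$ and $z_n$ tend to $x(n)$ as $\delta\to0$. So $\zeta=(y-z)/\delta$ satisfies $\|\zeta\|\le C$ and $D_x\zeta=w+o(1)$ on $I$. Apply Lemma 1. ∎

### Proof of Theorem C(3)

Solving $D_xv=ae_{-1}$ gives $a=v_0-U_x(0,-1)v_{-1}\in E^+(x)+E^-(x)$. This is strong transversality.

Next we bound $\dim\ker D_x$ by the covering argument of [M3]. The operators $Df(a)$, $a\in\Lambda$, form a norm-compact set of compact operators. So there is $N$ such that each maps the unit ball into $N$ balls of radius $\frac12$. By iteration, the symmetric convex set

$$\{v_n:v\in\ker D_x,\ \|v\|\le1\}$$

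is covered by $N^k$ balls of radius $2^{-k}$, for every $k$. Its span therefore has dimension at most $\log_2N$. Finitely many independent solutions have independent values at all sufficiently early times, because a solution that vanishes once vanishes afterwards. Hence $\dim\ker D_x\le\log_2N$.

Let $\Pi_x=I-J_xD_x$. Suppose $\sigma_{n_k}x\to y$ with $|n_k|\to\infty$, and $\Pi_y(n,m)a\ne0$ for some $n,m,a$. By Lemma 3, the elements $\Pi_x(ae_{m+n_k})$ of $\ker D_x$ tend to zero termwise, while their norms stay bounded and bounded away from zero. This is impossible in a finite-dimensional space.

So $\Pi_y=0$, and by continuity this holds on the whole limit set. There $D_y$ is invertible on $\ell^\infty$. By [He, Theorem 7.6.5], this is equivalent to an exponential dichotomy on $\mathbb Z$. ∎

## 6. Three complements

### 6.1. Galerkin approximations

Let $A$ be a positive definite self-adjoint operator with compact resolvent on a Hilbert space $V$. Let $P_N$ project onto its first $N$ eigenvectors. Put $X=D(A^\alpha)$ with $0\le\alpha<1$. Let $F:X\to V$ be $C^1$, with $DF$ uniformly continuous on bounded sets. An example is the two-dimensional Navier–Stokes system on a smooth bounded domain, with $\frac12<\alpha<1$.

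**Corollary D.** *Suppose a compact isolated invariant set of $u'+Au=F(u)$ satisfies (T). Then for all large $N$, the shift flow on $\Omega$ is orbit equivalent to the flow of the ordinary differential equation*

$$u'+Au=P_NF(u),\qquad u\in P_NV,$$

*on its maximal invariant set in a fixed small neighborhood $W$ of $\Lambda$.*

No spectral gap or inertial manifold is required.

*Proof.* Let $S_N$ be the semiflow of $u'+Au=P_NF(u)$ on all of $X$. For $0<\beta<1-\alpha$,

$$\|A^\alpha e^{-tA}(I-P_N)\|\le C\lambda_{N+1}^{-\beta}\,t^{-\alpha-\beta},$$

where $\lambda_{N+1}\to\infty$ is the $(N+1)$st eigenvalue. Apply variation of constants and the singular Gronwall inequality [He, §7.1], first to the equations and then to their linearizations. This shows that $S_N\to S$ uniformly on $[0,3]\times W$, together with the derivatives in the initial value.

The time derivatives converge as well. The equation $u'=\varkappa(-Au+P_NF(u))$ has solution $S_N(\varkappa t,a)$. Differentiating its variation of constants formula in $\varkappa$ introduces only the additional operators $tAe^{-\varkappa tA}$, which obey the same bounds as $e^{-\varkappa tA}$. The same Gronwall argument at $t=1$ gives $\partial_tS_N\to\partial_tS$ uniformly on $[\frac14,3]\times W$.

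Thus Theorem A applies to $S_N$ for large $N$. A bounded trajectory of $S_N$ lies in $P_NV$, because $(I-P_N)u$ solves $v'+Av=0$. There it is determined by its value at time 0. ∎

### 6.2. Stability without Axiom A

On $X=\ell^2(\mathbb N_0;\mathbb R^2)\times\ell^2(\mathbb N_0)$, consider the quadratic map

$$f(u,z)=\big((2u_1,2u_2,\dots),\ (|u_0|^2-1,\,2z_0,\,2z_1,\dots)\big).$$

The norm of $z$ at least doubles at each step. Hence the bounded trajectories are exactly those with

$$z(n)=0,\qquad|u_0(n)|=1,\qquad u_k(n)=2^{-k}u_0(n+k).$$

They fill a compact isolated set, and $\Omega$ is the full shift on $(S^1)^{\mathbb Z}$.

To verify (T), denote the unknown by $(v,\zeta)$ and the forcing by $(w,\omega)$. Solve in turn

$$\zeta_k(n)=\tfrac12\big(\zeta_{k+1}(n+1)-\omega_{k+1}(n)\big),\qquad v_0(n)=\tfrac12\big(\zeta_0(n+1)-\omega_0(n)\big)u_0(n),$$

$$v_{k+1}(n)=\tfrac12\big(v_k(n+1)-w_k(n)\big).$$

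The first and third are fixed point equations for contractions on bounded $\ell^2$-valued sequences. So (T) holds.

By Theorem A, this set is absolutely structurally stable. It has infinite dimension, infinite topological entropy and a circle of fixed points. Thus Theorem A is strictly more general than Theorem B, and the compactness hypothesis in Theorem C(3) cannot be dropped.

### 6.3. Noncompact dynamics in Hilbert space

A diffeomorphism $f$ of $X$ is *generalized hyperbolic* [T1] if there are splittings $X=E^s_a\oplus E^u_a$, with uniformly bounded and possibly discontinuous projections $P^s_a,P^u_a$, such that $Df$ maps $E^s$ into $E^s$, $D(f^{-1})$ maps $E^u$ into $E^u$, and both contract uniformly exponentially. Then

$$v_n=\sum_{m<n}U_x(n,m+1)P^s_{x_{m+1}}w_m-\sum_{m\ge n}U_x(n,m+1)P^u_{x_{m+1}}w_m$$

solves $D_xv=w$, with a bound independent of $x$. The next theorem therefore proves Tikhomirov's conjecture for Hilbert spaces and Lipschitz $Df$.

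**Theorem E.** *Let $f$ be a diffeomorphism of a Hilbert space $X$, with $Df$ and $D(f^{-1})$ bounded and $Df$ Lipschitz. Suppose $D_x$ is $\kappa$-onto for every trajectory $x$, bounded or not. If $\delta=\sup|g-f|$ and $\operatorname{Lip}(g-f)$ are small, then $g$ is conjugate to $f$ by a homeomorphism of $X$ within $C\delta$ of the identity.*

*Proof.* Let $\mathcal O=\{p\in X^{\mathbb Z}:\|\Delta(p)\|\le\delta_0\}$. For small $\delta_0$, blocks of fixed length of any $p\in\mathcal O$ are uniformly close to blocks of trajectories. By Lemma 1, $D_p$ is $2\kappa$-onto on $\mathcal O$.

Conjugating by a small exponential weight centered at $m$, we find that $ae_m$ has a preimage bounded termwise by $Ce^{-\gamma|n-m|}|a|$. By superposition and Young's inequality, $D_p$ is uniformly onto on $\ell^2(\mathbb Z;X)$. Thus $c\le D_pD_p^*\le c'$ for constants $0<c<c'$.

The matrix $(I-D_pD_p^*/c')^k$ has bandwidth $k$. Its norm on $\ell^\infty$ is therefore at most $(2k+1)(1-c/c')^k$. So the Neumann series for $(D_pD_p^*)^{-1}$ converges on $\ell^\infty$, uniformly in $p$. Put

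$$R_p=D_p^*(D_pD_p^*)^{-1},\qquad Q(p)=R_pD_p .$$

These families are uniformly bounded and shift equivariant. They are Lipschitz in $p$ for the supremum norm, since $Df$ is Lipschitz. As uniform limits of band matrices with continuous entries, they are locally continuous for termwise convergence of $p$.

Let $M_0$ and $M_1$ be the sets of all trajectories of $f$ and of $g$. Define $F_i$ as for maps in Step 2 of Section 4, and put $\Phi_i=R_pF_i$. On $B(p,r)$,

$$\operatorname{Lip}(\Phi_i-Q(p))\le C\big(r+\operatorname{Lip}(g-f)\big).$$

By Graves' theorem, each point of $M_1$ is within $C\delta$ of $M_0$. So Lemma 5 applies, with the same constants, in every coset of $\ell^\infty(\mathbb Z;X)$ in $X^{\mathbb Z}$. It yields a shift-equivariant bijection $h:M_0\to M_1$ within $C\delta$ of the identity.

Iterating (2) shows that $h$ is continuous in the product topology. For the inverse, put $P=I-Q$. The point $h^{-1}(q)$ is fixed by

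$$p\mapsto p-R_qF_0(p)-P(q)P(p)(p-q).$$

By the estimate following (3), this is a $\frac12$-contraction of $B(q,r)$ into itself. Its iterates starting at $q$ depend continuously on $q$ and converge uniformly. So $h^{-1}$ is continuous too.

Finally, $f$ and its small Lipschitz perturbation $g$ are homeomorphisms of $X$. Evaluation at time 0 therefore identifies $M_0$ and $M_1$ with $X$, and turns $h$ into the required conjugacy. ∎
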